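# A short proof of local well-posedness for the time-fractional Jordan–Moore–Gibson–Thompson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kaltenbacher–Nikolić well-posedness theorem for the fractionally damped Jordan–Moore–Gibson–Thompson equation. It covers data of any size and all orders $0<\alpha\le1$, with existence time and constants independent of $\alpha$. The proof is one scalar energy inequality, summed over the Dirichlet eigenmodes, followed by one contraction. Two appendices treat the other nonlinear theorems of their paper and make some necessary corrections.

## 1. The theorem and earlier proofs

Let $\Omega\subset\mathbb R^n$, $n\le3$, be a bounded smooth domain. Fix $\tau,c,\delta,T_*>0$ and $k\in\mathbb R$. Let $A=-\Delta$ with Dirichlet conditions, with orthonormal eigenbasis $e_j$ and eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Let $V_s$ be the Hilbert space with norm $\|v\|_s^2=\sum_j\lambda_j^s(v,e_j)^2$. Thus $V_0=L^2$, $V_1=H_0^1$ and $V_2=H^2\cap H^1_0$.

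We abbreviate $L^p(0,T;V)$ to $L^pV$ and put
$$I^\alpha w(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}w(s)\,ds .$$
The Caputo derivative is $D^{1-\alpha}w=I^\alpha w_t$ for $0<\alpha<1$, and $D^0w=w$. Consider the problem
$$\begin{gathered}\tau\psi_{ttt}+(1+2k\psi_t)\psi_{tt}-c^2\Delta\psi-\tau c^2\Delta\psi_t-\delta\Delta D^{1-\alpha}\psi_t=f,\\ (\psi,\psi_t,\psi_{tt})(0)=(\psi_0,\psi_1,\psi_2)\end{gathered}\tag{1}$$
in the Banach space
$$X_T=W^{1,\infty}(0,T;V_2)\cap W^{2,\infty}(0,T;V_1)\cap H^3(0,T;V_0),$$
$$\|\psi\|_{X_T}^2=\operatorname*{ess\,sup}_{(0,T)}\big(\|\psi\|_2^2+\|\psi_t\|_2^2+\|\psi_{tt}\|_1^2\big)+\|\psi_{ttt}\|_{L^2V_0}^2 .$$

**Theorem 1.** *There are $M,K>0$, depending only on $\tau,c,\delta,k,\Omega,T_*$, with the following property. Let $0<\alpha\le1$ and $\varrho>0$. Let $f\in L^2(0,T_*;V_1)$ and $(\psi_0,\psi_1,\psi_2)\in V_2\times V_2\times V_1$ satisfy*
$$N:=\big(\|f\|^2_{L^2(0,T_*;V_1)}+\|\psi_0\|_2^2+\|\psi_1\|_2^2+\|\psi_2\|_1^2\big)^{1/2}\le\varrho .$$
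*Then for $T=\min\{T_*,(8KM\varrho)^{-2}\}$, problem (1) has exactly one solution in $X_T$. It satisfies $\|\psi\|_{X_T}\le2MN$ and depends Lipschitz continuously on the data.*

This contains Theorem 4.1 of Kaltenbacher and Nikolić [1], which we take as the main theorem of that paper. All references to [1] are to the arXiv version of April 2021.

**Earlier proofs.**

- The proof in [1] linearizes with a variable coefficient and solves the linear problem by Galerkin approximation at two regularity levels. It uses two coercivity inequalities, mapping properties of $I^\alpha$ on negative Sobolev spaces, and a mollification argument for uniqueness. The fixed-point map is bounded in one norm and contracts in a weaker one.
- The paper [2] extends this method to general kernels, uniformly in $\tau$. It covers (1) for $\alpha>1/2$ and small data.
- The simplest proof we know is that of Meliani and Said-Houari [3, Theorem 3.1], for $f=0$ and general kernels. It solves nonlinear Galerkin systems by nonlinear Volterra theory, bounds their lifespan by a nonlinear Gronwall argument, passes to the limit by compactness, and then proves uniqueness. Coercivity of the kernel is an assumption, with a kernel-dependent constant, verified elsewhere for $I^\alpha$.

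**What is new.** Section 2 is the entire proof of Theorem 1. It needs no compactness, weak limits, nonlinear Volterra theory, variable coefficients, second norm or fractional Sobolev spaces. An exponential weight does two jobs at once: it absorbs the lower-order terms, and it makes $I^\alpha$ coercive with constant $1$ for every $\alpha$. Uniformity in $\alpha$ is then automatic. Beyond the setting above, we use only Plancherel's theorem, the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$, and the contraction principle.

The individual ideas have precedents. For $\alpha=1$, Kaltenbacher's survey [4] treats the nonlinearity as a source. Estimates made one frequency at a time appear in [5] for the linear integer-order equation and in [6] for fractional diffusion. Proving positivity of a kernel by Plancherel's theorem is classical [7, Chapter 16]; see [8] for an exponentially weighted version.

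Section 3 deduces the limit $\alpha\to1$ in a stronger norm than in [1]. The appendices concern Theorems 5.1, 5.2 and 6.1 of [1] and are not needed for Theorem 1.

## 2. Proof of Theorem 1

Put $(b,d)=(\tau c^2,\delta)$ if $\alpha<1$, and $(b,d)=(\tau c^2+\delta,0)$ if $\alpha=1$. Then the equation reads
$$L\psi:=\tau\psi_{ttt}+\psi_{tt}+A\big(c^2\psi+b\psi_t+dI^\alpha\psi_{tt}\big)=f-2k\psi_t\psi_{tt}.$$

**Lemma 2.** *For $0<\alpha\le1$, $\gamma\ge1$ and real $w\in L^2(0,t)$,*
$$\int_0^te^{-2\gamma s}\,w\,I^\alpha w\,ds\ \ge\ \int_0^te^{-2\gamma s}\,|I^\alpha w|^2\,ds .$$

*Proof.* Extend $w$ by zero. Put $W=e^{-\gamma s}w$ and $U=e^{-\gamma s}I^\alpha w$. Then $U$ is the convolution of $W$ with the integrable kernel $e^{-\gamma s}s_+^{\alpha-1}/\Gamma(\alpha)$. Hence the Fourier transforms satisfy $\widehat W=z^\alpha\widehat U$, where $z=\gamma+i\omega=|z|e^{i\theta}$.

Since $\log\cos$ is concave on $(-\pi/2,\pi/2)$ and vanishes at $0$,
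$$\operatorname{Re}z^\alpha=|z|^\alpha\cos\alpha\theta\ge(|z|\cos\theta)^\alpha=\gamma^\alpha\ge1 .$$
Plancherel's theorem gives $\int_0^tWU=\int_{\mathbb R}WU\ge\int_{\mathbb R}U^2\ge\int_0^tU^2$. ∎

**Lemma 3.** *Let $T\le T_*$, $g\in L^2V_1$ and $(\psi_0,\psi_1,\psi_2)\in V_2\times V_2\times V_1$. Then $L\psi=g$ has exactly one solution in $X_T$ with these initial values, and*
$$\|\psi\|^2_{X_T}\le M^2\big(\|\psi_0\|_2^2+\|\psi_1\|_2^2+\|\psi_2\|_1^2+\|g\|_{L^2V_1}^2\big),$$
*where $M$ depends only on $\tau,c,\delta,\lambda_1,T_*$.*

*Proof.* Fix $j$. Write $\lambda=\lambda_j$, and write $y,y_i,g$ for the $j$-th coefficients of $\psi,\psi_i,g$. The equation for this mode is
$$\tau y'''+y''+\lambda\big(c^2y+by'+dI^\alpha y''\big)=g,\qquad y^{(i)}(0)=y_i.\tag{2}$$

*Solvability.* In terms of $v=y'''$, equation (2) is
$$\tau v+a*v=g-y_2a-\lambda\big(c^2y_0+(c^2t+b)y_1\big),\tag{3}$$
where
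$$a(t)=1+\lambda\Big(\frac{c^2t^2}2+bt+\frac{d\,t^\alpha}{\Gamma(1+\alpha)}\Big).$$
The $m$-fold convolution power of $a$ is bounded by $\|a\|_\infty^mT^{m-1}/(m-1)!$. So the Neumann series converges on $L^2(0,T)$, and (2) has exactly one solution $y\in H^3(0,T)$.

*Energy.* Put
$$q=by'+c^2y,\qquad E=\tau(y'')^2+\lambda\big(q^2/b+y^2\big).$$
Then $E$ is comparable to $(y'')^2+\lambda(y')^2+\lambda y^2$, with constants depending only on $\tau,c,\delta$. By (2),
$$E'+2d\lambda\,y''I^\alpha y''=2gy''-2(y'')^2+2\lambda\big(c^2q/b+y\big)y'\le g^2+2\gamma E\tag{4}$$
for some $\gamma=\gamma(\tau,c,\delta)\ge1$. Multiply by $e^{-2\gamma t}$, integrate, and apply Lemma 2 with $w=y''$. For $t\le T$ this gives
$$E(t)+2d\lambda\int_0^t|I^\alpha y''|^2\le e^{2\gamma T_*}\Big(E(0)+\int_0^Tg^2\Big).$$
Multiply by $\lambda$. Since $\lambda\ge\lambda_1$ and $d\le\delta$, the result bounds every term of (2) other than $\tau y'''$ in $L^2(0,T)$. It therefore bounds that term too. Hence
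$$\begin{aligned}&\sup_{[0,T]}\big(\lambda^2y^2+\lambda^2(y')^2+\lambda(y'')^2\big)+\int_0^T\big((y''')^2+|d\lambda I^\alpha y''|^2\big)\\&\qquad\le M^2\Big(\lambda^2y_0^2+\lambda^2y_1^2+\lambda y_2^2+\lambda\int_0^Tg^2\Big).\end{aligned}\tag{5}$$

*Summation.* The right side of (5) is summable over $j$. So the sum of the orthogonal modes $y\,e_j$ converges in $X_T$ to a function $\psi$ with the stated bound and initial values. Each term of $L\psi$ converges in $L^2V_0$, so $L\psi=g$. The coefficients of any solution in $X_T$ solve (2), which proves uniqueness. ∎

**Proof of Theorem 1.** For $u\in V_2$ and $v\in V_1$, the product $uv$ has zero trace, and
$$\|uv\|_1\le\|u\|_{L^\infty}\|\nabla v\|_{L^2}+\|\nabla u\|_{L^4}\|v\|_{L^4}\le C\|u\|_2\|v\|_1 .$$
So there is $K>0$ such that, for all $t\le T_*$ and all intervals $J\subset(0,t)$,
$$M\,\|2k\phi_t\chi_{tt}\|_{L^2(J;V_1)}\le K|J|^{1/2}\|\phi\|_{X_t}\|\chi\|_{X_t}.\tag{6}$$

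*Existence.* For $\phi\in X_T$, let $\Phi\phi$ solve $L\psi=f-2k\phi_t\phi_{tt}$ with the given initial values. By Lemma 3 and (6), in the norm of $X_T$,
$$\|\Phi\phi\|\le MN+K\sqrt T\,\|\phi\|^2,\qquad\|\Phi\phi-\Phi\chi\|\le K\sqrt T\,\big(\|\phi\|+\|\chi\|\big)\|\phi-\chi\|.\tag{7}$$
Since $8KM\varrho\sqrt T\le1$, the map $\Phi$ sends the closed ball of radius $2MN$ into itself and contracts it by the factor $1/2$. Its fixed point solves (1).

*Dependence on the data.* Take two sets of data of size at most $\varrho$ whose difference has size $N'$. The same estimates give $\|\psi-\tilde\psi\|\le MN'+\frac12\|\psi-\tilde\psi\|$.

*Uniqueness.* Let $\psi,\chi\in X_T$ be any two solutions, and suppose they agree on $[0,t_0]$. This is true for $t_0=0$. Their sources then agree on $(0,t_0)$. With $t=\min\{T,t_0+\varepsilon\}$, Lemma 3 and (6) give
$$\|\psi-\chi\|_{X_t}\le K\sqrt\varepsilon\,\big(\|\psi\|_{X_T}+\|\chi\|_{X_T}\big)\|\psi-\chi\|_{X_t}.$$
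For a small $\varepsilon$ independent of $t_0$, this forces $\psi=\chi$ on $[0,t]$. Finitely many steps reach $T$. ∎

## 3. The limit $\alpha\to1$

**Corollary 4.** *Fix data as in Theorem 1 with $\psi_1=0$, and let $\psi^\alpha$ be the solution of order $\alpha$. Then $\psi^\alpha\to\psi^1$ in $X_T$ as $\alpha\to1^-$.*

Under the same hypotheses, [1, Section 4.1] gives convergence in $W^{1,\infty}(0,T;V_1)\cap W^{2,\infty}(0,T;V_0)$.

*Proof.* By (7), $\|\psi^\alpha-\psi^1\|\le2\|\Phi_\alpha\psi^1-\Phi_1\psi^1\|$. So it suffices to treat the linear problem with a fixed source.

As $y_1=0$, we have $y'=I^1y''$. Hence (3) holds with $(b,d)=(\tau c^2,\delta)$ for $\alpha=1$ as well. Its kernel $a$ converges uniformly as $\alpha\to1$, so each mode converges in $H^3(0,T)$. By (5), dominated convergence applies to the sum over $j$. ∎

## Appendix A. Fractional leading term

Let $\frac12<\alpha<1$, $\kappa\in\{\alpha,1\}$ and $\sigma=(\alpha+\kappa-1)/2\in(0,\frac12)$. Theorems 5.1 ($\kappa=\alpha$) and 5.2 ($\kappa=1$) of [1] concern
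$$\tau^\alpha D^\alpha\psi_{tt}+\psi_{tt}+A\big(c^2\psi+\tau^\alpha c^2D^\alpha\psi+\delta D^{2-\kappa}\psi\big)=f-2k\psi_t\psi_{tt}.\tag{8}$$
Here $D^1\psi=\psi_t$, and $D^\beta\psi=I^{2-\beta}\psi_{tt}$ for $1<\beta<2$. See [2, 9] for related results that are uniform in $\tau$. Put
$$Z_T=\{\psi\in H^{2+\alpha}(0,T;V_0):\ D^\alpha\psi\in L^\infty V_2,\ D^{1+\alpha}\psi\in L^\infty V_1\}.$$

**Theorem 5.** *There are $\varepsilon,C>0$, depending on $\alpha$ and the fixed parameters, with the following property. Let*
$$N=\|f\|_{H^\sigma(0,T_*;V_0)}+\|\psi_0\|_2+\|\psi_1\|_2+\|\psi_2\|_1 .$$
*If $T\le T_*$ and $T^{\alpha-1/2}N\le\varepsilon$, then (8) has exactly one solution in $Z_T$ with these initial values, and*
$$\|\psi\|_{Z_T}+\|D^{1+\alpha-\sigma}\psi\|_{L^2V_2}\le CN .$$

Taking $T=T_*$ gives the two small-data theorems of [1], with the corrections in Remark 6. Large data on short intervals are also covered. The proof replaces (4) by a symbol estimate, as in the theory of parabolic Volterra equations [10]. It does not need the Kato–Ponce inequality used in [1].

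Besides Sobolev embeddings, we use three standard facts.

- The operator $I^\alpha$ maps $L^2(0,T)$ isomorphically onto $\{w\in H^\alpha(0,T):w(0)=0\}$. On $H^\alpha$, the derivative $D^\alpha w$ is the function $v$ with $w-w(0)=I^\alpha v$ [11, Chapter 2].
- Extension by zero is bounded from $H^\sigma(0,T)$ to $H^\sigma(\mathbb R)$ for $0\le\sigma<\frac12$ [12, Chapter 1, §11].
- (Paley–Wiener.) Multiplying Laplace transforms by a bounded analytic function on $\operatorname{Re}z>\gamma$ defines a causal operator on $e^{\gamma t}L^2(0,\infty;\mathcal H)$, for any Hilbert space $\mathcal H$. Its norm is at most the supremum of the function's modulus.

*Proof.* **The linear problem.** Replace the right side of (8) by $f+g$ with $g\in L^2(0,T_*;V_1)$, and extend both by zero. Consider one mode $y$ and put $w=y''$. Hats now denote Laplace transforms, and $r=|z|$. The symbol acting on $\hat w$ is
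$$p(z)=\big(\tau^\alpha z^\alpha+\delta\lambda z^{-\kappa}\big)+\big(1+c^2\lambda z^{-2}+\tau^\alpha c^2\lambda z^{\alpha-2}\big).$$
Let $m=r^\alpha+\lambda r^{-\kappa}$. For $\operatorname{Re}z\ge1$, the arguments of the first two terms differ by at most $(\alpha+\kappa)\pi/2<\pi$. So the first bracket has modulus $\gtrsim m$. The second is $O(r^{-\alpha}+r^{\alpha+\kappa-2})\,m$. Hence there is $\gamma_0\ge1$ such that, uniformly in $\lambda$,
$$|p(z)|\gtrsim m\qquad(\operatorname{Re}z\ge\gamma_0).\tag{9}$$

Substituting $w=y_2+I^\alpha v$ gives a Volterra equation of the second kind for $v$, with locally integrable kernel and symbol $z^{-\alpha}p(z)$. Its right side is $f+g$ plus a combination of nonnegative powers of $t$. Such an equation has at most one solution on each bounded interval. By (9) and Paley–Wiener, it has a solution $v\in e^{\gamma_0t}L^2(0,\infty)$.

On the line $z=\gamma_0+i\omega$, the transformed equation gives
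$$m|\hat w|\lesssim|\hat f|+|\hat g|+r^{\alpha-1}|y_2|+\lambda r^{-1}(|y_0|+|y_1|)\le\big(r^{-\sigma}+\lambda^{-1/2}r^{\alpha/2}\big)S,$$
where
$$S=r^\sigma|\hat f|+\lambda r^{\sigma-1}(|y_0|+|y_1|)+\sqrt\lambda\,\big(|\hat g|+r^{\alpha/2-1}|y_2|\big).$$
Write $|\cdot|_p$ for the norm of $L^p(d\omega)$. Since $\sigma$ and $\alpha/2$ are less than $\frac12$, we have $\sum_j|S|_2^2\lesssim N^2+\|g\|^2_{L^2V_1}$.

Put $x=r^{\sigma+1/2}/\sqrt\lambda$ and $U=\sqrt\lambda\,r^{\alpha-1/2}|\hat w|$. Then $m=\sqrt\lambda\,r^{\alpha-1/2-\sigma}(x+1/x)$, so
$$U\lesssim\mu S,\qquad\mu=\frac{x+x^2r^{(\alpha-1)/2}}{1+x^2}.$$
Both $\mu$ and $\mu/x$ are at most $2$. Moreover,
$$\int\frac{\mu^2}r\,d\omega\lesssim1+\int_0^\infty\frac{x\,dx}{(1+x^2)^2}+\int r^{\alpha-2}\,d\omega\lesssim1,$$
because $d\omega/r\lesssim dx/x$ for $\omega\ge\gamma_0$. Therefore
$$|U|_2+|U/x|_2+|r^{-1/2}U|_1\lesssim|S|_2.\tag{10}$$

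Note that $U/x=\lambda r^{\alpha-1-\sigma}|\hat w|=\lambda r^{\sigma-\kappa}|\hat w|$. The embedding $H^{\alpha-1/2}(\mathbb R)\subset L^{1/(1-\alpha)}(\mathbb R)$, Plancherel's theorem and Fourier inversion give, on $(0,T_*)$,
$$\begin{aligned}\sqrt\lambda\,\|w\|_{L^{1/(1-\alpha)}}&\lesssim|U|_2,\\ \lambda\|D^{1+\alpha-\sigma}y\|_{L^2}+\lambda\|I^\kappa w\|_{L^2}&\lesssim|U/x|_2,\\ \sqrt\lambda\,\|D^{1+\alpha}y\|_{L^\infty}&\lesssim|r^{-1/2}U|_1,\\ \lambda\|D^\alpha y\|_{L^\infty}&\lesssim\lambda|y_1|+|r^{\sigma-1}U/x|_1,\\ \lambda^{5/6}\|y'\|_{L^\infty}&\lesssim\lambda|y_1|+|r^{-(4\alpha+1)/6}x^{-2/3}U|_1.\end{aligned}$$
All right sides are $\lesssim|S|_2$, by (10), Cauchy–Schwarz and $x^{-2/3}\le1+1/x$. Since $y=y_0+I^\alpha D^\alpha y$, the equation then gives $\|D^\alpha w\|_{L^2}\lesssim|S|_2$.

All time exponents here are at least $2$, so by Minkowski's inequality we may square and sum over $j$. We obtain a solution on $(0,T_*)$, with every term of the equation in $L^2V_0$, such that
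$$\|\psi\|_*:=\|\psi\|_{Z_{T_*}}+\|D^{1+\alpha-\sigma}\psi\|_{L^2V_2}+\|\psi_t\|_{L^\infty V_{5/3}}+\|\psi_{tt}\|_{L^{1/(1-\alpha)}V_1}\lesssim N+\|g\|_{L^2V_1}.$$

**Existence.** Since $V_{5/3}\subset L^\infty\cap W^{1,3}$ and $V_1\subset L^6$, we have $\|uv\|_1\lesssim\|u\|_{5/3}\|v\|_1$. By Hölder's inequality,
$$\|\phi_t\chi_{tt}\|_{L^2(0,T;V_1)}\lesssim T^{\alpha-1/2}\|\phi\|_*\|\chi\|_* .$$
Take $g=-2k\mathbf 1_{(0,T)}\phi_t\phi_{tt}$. Then (7) holds for $\|\cdot\|_*$, with new constants and $T^{\alpha-1/2}$ in place of $\sqrt T$. The same contraction gives the solution and its bound.

**Uniqueness.** Let $\psi,\phi\in Z_T$ be solutions and $\chi=\psi-\phi$. Functions in $Z_T$ have first time derivative in $L^\infty V_1$ and second time derivative in $L^\infty V_0$. Also $L^6\cdot L^2\subset L^{3/2}\subset V_{-1/2}$. So the source $G=-2k(\psi_t\chi_{tt}+\chi_t\phi_{tt})$ of $\chi$ is bounded in $V_{-1/2}$, and
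$$\|G(t)\|_{-1/2}\lesssim\|\chi_{tt}(t)\|_0+\|\chi_t(t)\|_1 .$$
Extend $G$ by zero. On $(0,T)$, each mode of $\chi_{tt}$ equals the function $w$ with $p\hat w=\hat G$. Apply (9) and the inequality $m\ge\lambda^\theta r^{\alpha(1-\theta)-\kappa\theta}$ with $\theta=\frac14$ and $\theta=\frac34$. This gives
$$(1+\sqrt\lambda/r)\,|\hat w|\lesssim r^{-1/8}\lambda^{-1/4}|\hat G| .$$
Plancherel's theorem on $\operatorname{Re}z=\gamma\ge\gamma_0$ now yields
$$\|e^{-\gamma t}G\|_{L^2V_{-1/2}}\le C\gamma^{-1/8}\|e^{-\gamma t}G\|_{L^2V_{-1/2}},$$
with $C$ independent of $\gamma$. Hence $G=0$ and $\chi=0$. ∎

**Remark 6.** Theorem 5 departs from the wording of [1] in two respects. Both are necessary already for $k=0$, where scaling makes the data as small as we like.

(a) For $\kappa=1$, [1] prints $f\in H^{\alpha-1/2}$ and $D^{1+\alpha/2}\psi\in L^\infty V_2$. Its proof uses $H^{\alpha/2}$ and estimates the $L^2V_2$ norm, as we do.

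To see that both changes are needed, take $\psi=\eta(\Lambda t)e_j$ with $\Lambda^{1+\alpha}=\lambda_j\to\infty$ and $0\ne\eta\in C_c^\infty(0,1)$. Its source has $H^s(0,T;V_0)$ norm $O(\Lambda^{3/2+\alpha+s})$ for $0\le s\le1$. However,
$$\|D^{1+\alpha}\psi\|_{L^\infty V_1}\asymp\Lambda^{3/2+3\alpha/2},\qquad\|D^{1+\alpha/2}\psi\|_{L^\infty V_2}\asymp\Lambda^{2+3\alpha/2}.$$
Bounding the first norm requires $s\ge\alpha/2$, and the second cannot be bounded with $s=\alpha/2$.

(b) As in [1], the smallness threshold depends on $\alpha$. The constant $C$ must depend on it too, although the convention for $\lesssim$ in [1] suggests otherwise.

Take $\psi=t^5\sin(\xi t)e_j$ with $\tau\xi^2=(\tau c^2+\delta)\lambda_j$. As $\alpha\to1$, its source converges in $H^1(0,T;V_0)$. The terms of order $\xi^3$ cancel in the limit, so the limiting source has $H^{1/2}$ norm $O(\xi^{5/2})$. But $\|D^\alpha\psi\|_{L^\infty V_2}\to\|\psi_t\|_{L^\infty V_2}\asymp\xi^3$.

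## Appendix B. The gradient nonlinearity

With $L$ as in Section 2, Theorem 6.1 of [1] concerns
$$L\psi=f-2k\psi_t\psi_{tt}-\ell\,\partial_t|\nabla\psi|^2.\tag{11}$$
For $f\in H^1(0,T_*;V_1)$ and data in $V_3\times V_3\times V_2$, it asserts that there is a solution with $\psi,\psi_t\in L^\infty V_3$ and $\psi_{tt}\in L^\infty V_2$. Here $V_3=\{v\in H^3:v=\Delta v=0\text{ on }\partial\Omega\}$.

**This assertion is false for $\ell\ne0$.** Take $f=0$, $\psi_0=\psi_1=e_1>0$ and $\psi_2=0$, and suppose such a solution exists. Integrating (11) in time gives
$$\ell\big(|\nabla\psi|^2-|\nabla e_1|^2\big)=-\big[\tau\psi_{tt}+\psi_t+k\psi_t^2\big]_0^t-A\big(c^2I^1\psi+b(\psi-e_1)+dI^\alpha(\psi_t-e_1)\big).$$
The right side lies in $V_1$ for almost every $t$. So $|\nabla\psi(t)|^2=|\nabla e_1|^2$ on $\partial\Omega$. Since $\psi\in C^1([0,T];V_2)$, we may differentiate this identity in $L^1(\partial\Omega)$ at $t=0$. We get $\nabla e_1=0$ on $\partial\Omega$, contradicting $\int_{\partial\Omega}\partial_\nu e_1=-\lambda_1\int_\Omega e_1\ne0$.

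The step that fails in [1] is the claim that the gradient term vanishes on the boundary. Well-posedness does hold, under weaker hypotheses, in the larger space $Y_T=X_T\cap L^2(0,T;H^3)$.

**Theorem 7.** *Let $0<\alpha\le1$, $\psi_0,\psi_1\in H^3\cap V_1$, $\psi_2\in V_1$ and $f\in L^2(0,T_*;V_1)$. Suppose the sum $N$ of their norms is at most $\varrho$. Then for some $T=T(\varrho)>0$, equation (11) has exactly one solution in $Y_T$ with these initial values, and $\|\psi\|_{Y_T}\le C(1+\varrho)N$. Both $T$ and $C$ are independent of $\alpha$.*

*Proof.* Consider first $L\psi=f+g+h$, with $g\in L^2V_1$ and $h\in H^1(0,T;V_0)\cap L^2H^1$. We claim that
$$\|\psi\|_{Y_T}\lesssim N+\|g\|_{L^2V_1}+\|h(0)\|_0+\|h_t\|_{L^2V_0}+\|I^1h\|_{L^2H^1}.\tag{12}$$

Repeat the proof of Lemma 3 with $f+g$ in place of $g$ and with $q=by'+c^2y-h/\lambda$. After enlarging $\gamma$, the only new term on the right of (4) is $(h^2+(h')^2)/\lambda$. Since $\sup h^2\le2h(0)^2+2T_*\int_0^T(h')^2$, summation gives a unique solution and the $X_T$ part of (12).

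Next put $u=A(\psi-\psi_0-t\psi_1)$. Integrating the equation gives
$$c^2I^1u+bu+dI^\alpha u_t=R,$$
where
$$R=I^1(f+g+h)-[\tau\psi_{tt}+\psi_t]_0^t-A\big(c^2t\psi_0+(bt+c^2t^2/2)\psi_1\big).$$
The right side of (12) bounds $\|R\|_{L^2H^1}$. Extend $u$ by a constant beyond $T$. As $u(0)=0$, the operator acting on $u$ has symbol $c^2/z+b+dz^{1-\alpha}$, whose real part is at least $b$ for $\operatorname{Re}z>0$. Paley–Wiener and causality give $\|u\|_{L^2H^1}\le e^{T_*}b^{-1}\|R\|_{L^2H^1}$. Elliptic regularity now proves (12).

Agmon's inequality $\|v\|_{L^\infty}^2\lesssim\|v\|_{H^1}\|v\|_{H^2}$ gives $\|\nabla\phi\|_{L^2(J;L^\infty)}\lesssim|J|^{1/4}\|\phi\|_{Y_T}$ for intervals $J\subset(0,T)$. For $h=\nabla\phi\cdot\nabla\chi_t$ we have $h_t=\nabla\phi_t\cdot\nabla\chi_t+\nabla\phi\cdot\nabla\chi_{tt}$. Using $H^1\subset L^4$ and $H^2\cdot H^1\subset H^1$, we obtain
$$\|h_t\|_{L^2(J;V_0)}+|J|\,\|h\|_{L^2(J;H^1)}\lesssim|J|^{1/4}\|\phi\|_{Y_T}\|\chi\|_{Y_T}.\tag{13}$$
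For any source $h$ that vanishes to the left of $J$, we also have $\|I^1h\|_{L^2(J;H^1)}\le|J|\,\|h\|_{L^2(J;H^1)}$.

Define $\Phi\phi$ using $g=-2k\phi_t\phi_{tt}$ and $h=-2\ell\nabla\phi\cdot\nabla\phi_t$, on the closed set of $\phi\in Y_T$ with the given initial values. On this set $h(0)=-2\ell\nabla\psi_0\cdot\nabla\psi_1$ is fixed and has norm $O(N^2)$.

By (6), (12) and (13), the inequalities (7) hold in $Y_T$ with new constants, with $N+N^2$ in place of $N$, and with $T^{1/4}$ in place of $\sqrt T$. The contraction argument of Section 2 gives existence and the bound. Its uniqueness argument applies with $\varepsilon^{1/4}$ in place of $\sqrt\varepsilon$. ∎
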